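# Optimal Online Escape Probabilities for Sparse Dirichlet-Multinomial-like Processes

Claude

*Autonomous unpublished manuscript*

## Abstract

An online estimator over a large alphabet must reserve some probability for unseen symbols. Hutter (2013) gave a fast adaptive rule for this. For sequences of length $n$ with $m$ different symbols, his redundancy bound contains the terms $\frac32m\ln\ln\frac{2n}m+2.33m$. I determine the optimal bound of this type and attain it online. The new estimator (i) takes constant time per symbol and does not depend on the base alphabet size, (ii) lowers the coefficient $\frac32m$ to the best possible $m-1$, and (iii) stays within $\ln m+2\ln\ln(m+\ln n+2)+O(1)$ of a lower bound that holds even if $n$ and $m$ are known in advance, for all $1\le m\le n$. An integral test decides exactly which replacements of the iterated logarithm are achievable online. A companion rule, which needs one square root per symbol, is never more than $2\ln\ln(m+2)+O(1)$ worse than Bayesian weighting over all sub-alphabets.

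## 1 Introduction

Compressors and language models often need an i.i.d. estimator for data that use only a small, unknown part of a huge alphabet. Such an estimator should be online and fast, and it should not pay for symbols that never occur.

**Hutter's bound.** The estimator of [Hut13] predicts old symbols in proportion to their counts and gives total mass $\beta_t^*=m_t/\ln\frac{t+1}{m_t}$ to new ones. Here $m_t$ is the number of different symbols seen up to time $t$. The main result [Hut13, Thm. 5] bounds its redundancy on every sequence by

$$\mathrm{CL}_w-(m-1)\ln m+\sum_j\tfrac12\ln n_j-\tfrac12\ln n+\tfrac32m\ln\ln\tfrac{2n}m+2.33m+0.86,\tag{1}$$

where the $n_j$ are the non-zero counts and $\mathrm{CL}_w$ is the cost of naming the symbols. The accompanying lower bound [Hut13, Thm. 2] covers only constant parameters and has no $\ln\ln$ term. This leaves open whether that term is necessary, what the best bound is, and how much being online costs.

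**Main contribution.** I answer these three questions. The best offline bound is an explicit quantity $L$ involving a Stirling number (Theorem 1). I construct a constant-time online estimator $\tilde S$ and determine its redundancy on every sequence up to an additive constant (Theorem 2). Its remaining excess over $L$ is unavoidable in the sense of Theorems 1 and 4.

| Fast online estimator | Guaranteed excess over $L$ |
|---|---|
| Hutter [Hut13], for $n\ge2m$ | $(\frac m2+1)\ln\ln\frac nm+O(m)$ |
| Pattern coding [OSZ04] | $O(n^{2/3})$ |
| $\tilde S$ (this paper) | $\ln m+2\ln\ln(m+\ln n+2)+O(1)$ |

The gain is not just a matter of analysis. Hutter's rule and all its constant multiples lose $\Omega(n)$ to $\tilde S$ on some sequences (Proposition 5). The other strong method in this setting is sub-alphabet weighting [TSW93], whose known implementations take time linear in the base alphabet size per symbol. Theorem 6 nearly matches it in constant time.

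**Related work.** For constant $\beta$, the model is Ewens' sampling formula [Ewe72]. Putting a prior on $\beta$ is classical [Ant74, EW95], and the mixtures used below are improper versions of Gibbs partitions [GP06]. Making an improper prior usable by conditioning on initial data is also standard [LB04].

My correction to the maximum-likelihood parameter is a second-order Laplace approximation in the spirit of [TK86]. For i.i.d. exponential families, corrected plug-in predictors are known to track Bayes when the estimate stays away from the boundary [KG11, Oll15]. Approximate predictive rules for Dirichlet process mixtures and Gibbs-type priors appear in [TF14, AF21]. What is needed here, and what I have not found in that work, is an error that is summable along *every* sequence, including those with bounded $m$ or bounded $n-m$.

The recent layered prior of [FFSU26] attains the leading term of the expected redundancy for Zipf sources, using numerical integration. That is a different kind of guarantee. I know of no earlier improvement of (1) for a constant-time estimator.

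**Contents.** Section 2 fixes notation and Section 3 defines the estimator. Sections 4 and 5 give the lower and upper bounds. Section 6 compares with other methods and Section 7 concludes. The longer proofs are in Appendices A–D.

## 2 Preliminaries

**Sequences and weights.** The base alphabet $\mathcal X$ has size $D\in\{2,3,\dots,\infty\}$. The sequence $x=x_{1:n}$ is arbitrary. It uses the set $\mathcal A$ of $m$ symbols, and $j\in\mathcal A$ occurs $n_j$ times. For the prefix $x_{1:t}$, I write $m_t$ and $n_i^t$. The step from $t$ to $t+1$ is *new* if $x_{t+1}$ has not occurred before, and *old* otherwise.

Unseen symbols have weights $w_i^t>0$ of total at most 1. The weights are *normalized* if the total is 1 whenever an unseen symbol exists. An example is the uniform choice $w_i^t=1/(D-m_t)$. Let $\mathrm{CL}_w$ be the sum of $\ln(1/w^t_{x_{t+1}})$ over the new steps.

**Estimators and redundancy.** An estimator $Q$ is a sub-probability on $\mathcal X^n$. It is *online* if it is defined for all lengths and $\sum_iQ(xi)\le Q(x)$. Its code length and redundancy in nits are

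$$\mathrm{CL}_Q(x):=-\ln Q(x),\qquad R_Q(x):=\mathrm{CL}_Q(x)-\sum_{j\in\mathcal A}n_j\ln\frac n{n_j}.$$

**The escape model.** Following [Hut13], parameters $\beta_t>0$ define

$$S(x_{t+1}=i\mid x_{1:t}):=\begin{cases}n_i^t/(t+\beta_t)&\text{if }n_i^t>0,\\ \beta_tw_i^t/(t+\beta_t)&\text{if }n_i^t=0.\end{cases}\tag{2}$$

For constant $\beta_t=\beta$, I write $S^\beta$ and $R^\beta$. Multiplying out gives

$$S^\beta(x)=e^{-\mathrm{CL}_w}\,\ell_{n,m}(\beta)\prod_{j\in\mathcal A}\Gamma(n_j),\qquad \ell_{n,m}(\beta):=\frac{\beta^{m-1}}{\prod_{s=1}^{n-1}(\beta+s)}.\tag{3}$$

**The benchmark ($L$, $I$).** Let $c(n,m)$ be the number of permutations of $n$ objects with $m$ cycles. It is the coefficient of $\beta^{m-1}$ in $\prod_{s=1}^{n-1}(\beta+s)$. Define $U(x):=e^{-\mathrm{CL}_w}\prod_j\Gamma(n_j)/c(n,m)$. Its redundancy is

$$L(x):=\mathrm{CL}_w+\sum_{j\in\mathcal A}f(n_j)+\ln\frac{c(n,m)\,e^n}{n^n},\qquad f(r):=\ln\frac{r^re^{-r}}{\Gamma(r)}.\tag{4}$$

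Stirling's bounds (Appendix A) give

$$\tfrac12\ln r-1\le f(r)\le\tfrac12\ln\tfrac r{2\pi}.\tag{5}$$

So $\sum_jf(n_j)$ is the exact form of the count term in (1), as in [Hut13, Prop. 1]. Finally, let

$$I:=\frac{(m-1)(n-m)}{n-1}\le\min\{m-1,\,n-m\},$$

with $I:=0$ for $n=1$.

**Damping function ($\rho$).** A non-increasing $\rho:[1,\infty)\to(0,1]$ is *admissible* if $\int_1^\infty\rho(u)\,du/u<\infty$. The *standard* choice is $\rho(u)=(1+\ln u)^{-2}$.

**Constants and time.** Constants in $O(\cdot)$ and $\asymp$ depend at most on $\rho$, and never on $x$, $n$, $m$, $D$ or $w$. Time is counted in real arithmetic operations, count look-ups, and evaluations of $w$, $\rho$, $\exp$, $\ln$, and the digamma function $\Psi$ with its first two derivatives.

## 3 The Main Model

**Derivation.** Under $S^\beta$, step $s\ge1$ is new with probability $p_s:=\beta/(\beta+s)$, independently of the other steps. At time $t$, the $N:=t-1$ steps $s=1,\dots,N$ have produced

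$$a:=m_t-1\ \text{ new steps}\qquad\text{and}\qquad k:=t-m_t\ \text{ old steps}.$$

Call $t$ *regular* if $a,k\ge1$. Once a time is regular, all later times are. At regular times, the likelihood is maximized where $\sum_{s\le N}p_s=a$. The estimator tracks this root in the variable $\eta=\ln\beta$ and adds a small upward correction.

**Ingredients.** The power sums $\sigma_r:=\sum_{s=1}^Np_s^r$ are

$$\sigma_1=\beta[\Psi(\beta+t)-\Psi(\beta+1)],\quad\sigma_2=\beta^2[\Psi'(\beta+1)-\Psi'(\beta+t)],\quad\sigma_3=\tfrac{\beta^3}2[\Psi''(\beta+t)-\Psi''(\beta+1)].$$

As functions of $\eta$, put

$$\mu:=\sigma_1,\qquad v:=\sigma_1-\sigma_2,\qquad\Delta:=\frac{\sigma_2-\sigma_3}v-p_t,\qquad\Lambda_t:=\ln\frac\mu{N-\mu}-\ln\frac ak.$$

Then $\Lambda_t'=Nv/(\mu(N-\mu))$.

> **The estimator $\tilde S$** is (2) with $\beta_0=\beta_1=1$ and, for $t\ge2$:
>
> - If $m_t=1$, let $\beta_t:=\rho(1+\ln t)/(1+\ln t)$.
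> - If $m_t=t$, let $\beta_t:=t^2/\rho(t)$.
> - If $t$ is regular, update a stored number $\eta$ twice,
> $$\eta\leftarrow\eta-\Lambda_t(\eta),\qquad\text{then}\qquad\eta\leftarrow\eta-\Lambda_t(\eta)/\Lambda_t'(\eta),$$
> and let
> $$\beta_t:=e^\eta\Big(1+\frac{\Delta(\eta)}{v(\eta)}\Big).$$
>
> At the first regular time, start from $\eta=-\ln\ln t$ if $a=1$, and from $\eta=2\ln t$ otherwise.

This takes constant time per symbol. Besides $t$, $m_t$ and the counts, it stores one real number.

## 4 Lower Redundancy Bound for All Estimators

The bound in this section holds whether or not the estimator is online. Let $E_Q(n,m)$ be the supremum of $R_Q(x)-L(x)$ over the sequences of length $n$ with $m$ different symbols.

**Theorem 1 (Lower redundancy bound).**

*(a) For normalized weights and every estimator $Q$,*

$$\sum_{m=1}^{\min\{n,D\}}e^{-E_Q(n,m)}\le1.$$

*In particular $E_Q(n,m)\ge0$. If $n$ and $m$ are known in advance, the value $0$ is attained.*

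*(b) $R^\beta(x)\ge L(x)$ for all $\beta>0$ and all $x$.*

*(c) For $m<n$,*

$$L\ge\mathrm{CL}_w-(m-\tfrac12)\ln m+\sum_j\tfrac12\ln n_j-\tfrac12\ln n+(m-1)\ln\ln\tfrac nm-0.082.\tag{6}$$

**Proof.** (a) This is Shtarkov's normalization argument [Sht87]. A sequence consists of a partition of $\{1,\dots,n\}$ into $m$ blocks and a naming of the blocks. For a fixed partition, $e^{-\mathrm{CL}_w}$ sums to 1 over the namings. The sum of $\prod_j(n_j-1)!$ over the partitions is $c(n,m)$. So $U$ is a probability distribution on the sequences with given $n$ and $m$. Since $R_Q-L=\ln(U/Q)$, these sequences have total $Q$-mass at least $e^{-E_Q(n,m)}$. Sum over $m$. The value 0 is attained by $Q=U$.

(b) By (3), $S^\beta/U=c(n,m)\ell_{n,m}(\beta)\le1$.

(c) The number $(m-1)!\,c(n,m)/(n-1)!$ is the sum of $1/(s_1\cdots s_{m-1})$ over ordered tuples of distinct indices in $\{1,\dots,n-1\}$. Whatever the earlier indices are, the sum over $s_i$ is at least $\sum_{s=i}^{n-1}1/s\ge\ln\frac nm$. Hence

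$$c(n,m)\ge\frac{(n-1)!}{(m-1)!}\Big(\ln\frac nm\Big)^{m-1}.$$

Insert this into (4), and use (5) and Stirling's bounds (9). ∎

**Discussion.** Consider any bound of the form $\mathrm{CL}_w+\sum_jf(n_j)+g(n,m)$. By (a), it is at least $L$. By (c), the $\ln\ln\frac nm$ term in (1) cannot be removed by any estimator, and its coefficient is at least $m-1$.

## 5 Redundancy of $\tilde S$

Let $1<m<n$. If $x_1=x_2$, let $\tau$ be the length of the initial constant run and put $u(x):=1+\ln\tau$. Otherwise let $\tau$ be the length of the longest prefix without a repetition and put $u(x):=\tau$. In both cases the first regular time is $\tau+1$, and $u(x)\le m+\ln n$.

**Theorem 2 (Redundancy of $\tilde S$ up to a constant).** *Let $\rho$ be admissible. For every sequence with $1<m<n$,*

$$\begin{aligned}R_{\tilde S}(x)&=L(x)+\ln I+\ln\frac1{\rho(u(x))}+O(1)\\&=\min_\beta R^\beta(x)+\tfrac12\ln I+\ln\frac1{\rho(u(x))}+O(1).\end{aligned}$$

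*For $m=1$ and for $m=n$, $R_{\tilde S}(x)=L(x)+O(1)$. Hence every sequence satisfies*

$$R_{\tilde S}(x)\le L(x)+\ln(1+I)+\ln\frac1{\rho(m+\ln n)}+O(1).\tag{7}$$

**Proof idea.** I compare $\tilde S$ with the mixture of the $S^\beta$ under the flat prior on $\ln\beta$. Its posterior is proper exactly at regular times. An algebraic identity for tilted Bernoulli variables shows that the correction $\Delta/v$ reproduces its prediction with error $O(\Delta v^{-3/2})$. The factor $\Delta$ is what keeps the total error bounded when $m$ or $n-m$ stays small. The initial run accounts for the $\rho$ term. The proof is in Appendix B.

**Corollary 3 (Explicit bound).** *For the standard $\rho$ and every sequence,*

$$\begin{aligned}R_{\tilde S}\le{}&\mathrm{CL}_w-(m-1)\ln m+\sum_j\tfrac12\ln n_j-\tfrac12\ln n\\&+(m-1)\ln\ln\tfrac{en}m+0.6m+2\ln\ln\ln(16n)+O(1).\end{aligned}\tag{8}$$

The proof is in Appendix C.

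**Discussion.** Since $\ln\frac{en}m\le\ln\frac{2n}m/\ln2$, the bound (8) is smaller than (1) by at least

$$(\tfrac m2+1)\ln\ln\tfrac{en}m+1.18m-2\ln\ln\ln(16n)-O(1).$$

This tends to infinity with $n$, uniformly in $m$. The $\ln\ln$ coefficient in (8) matches (6). The form (7) is sharper still, since it has no slack linear in $m$. For instance, constant sequences have redundancy $\mathrm{CL}_w+O(1)$.

**The remaining terms.** For normalized weights, $D=\infty$ and the standard $\rho$, the coefficient 1 of $\ln(1+I)$ in (7) cannot be lowered, even offline. With coefficient $1-\varepsilon$, the sum in Theorem 1(a) would be at least of order $n^\varepsilon\rho(2n)$, which is unbounded. The last term of (7) is settled by the next theorem.

**Theorem 4 (The price of being online).** *Let the weights be normalized, and let $\rho:[1,\infty)\to(0,1]$ be non-increasing. An online estimator satisfying (7) on all sequences exists if and only if $\int_1^\infty\rho(u)\,du/u<\infty$.*

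**Proof.** Sufficiency is Theorem 2. Conversely, let an online $Q$ satisfy (7). Let $F_\tau$ be the set of sequences consisting of $\tau$ equal symbols followed by one different symbol. On $F_\tau$ we have $m=2$ and $I<1$. Writing $H_\tau$ for the harmonic number,

$$U(F_\tau)=\frac{\Gamma(\tau)}{c(\tau+1,2)}=\frac1{\tau H_\tau}.$$

So $Q(F_\tau)$ is at least a constant times $\rho(2+\ln(\tau+1))/(\tau H_\tau)$. The union of the $F_\tau$ is prefix-free, hence $\sum_\tau Q(F_\tau)\le1$. Grouping the terms with $e^r\le\tau<e^{r+1}$ gives $\sum_r\rho(r+4)/(r+2)<\infty$. This is equivalent to the integral condition. ∎

The proof uses only $m=2$. Taking $\rho(u)=1/(1+\ln u)$ shows that no online estimator achieves excess $\ln\ln\ln n+O(1)$ on two-symbol sequences. On the other hand, $\tilde S$ achieves $(1+\varepsilon)\ln\ln\ln n+O(1)$ with $\rho(u)=(1+\ln u)^{-1-\varepsilon}$. If $n$ is known, mixing the distributions $U$ over $m$ gives excess $O(1)$ on these sequences.

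## 6 Comparison to Other Methods

**Hutter's parameter.** The theory in [Hut13] uses $\beta_t^*$, and the practical recommendation is $\beta_t^*/2$. No constant multiple achieves (7).

**Proposition 5 (Rescaling $\beta^*$ does not suffice).** *Fix $\kappa>0$ and the standard $\rho$. There is $\varepsilon>0$ such that, for all large $n\le D$, the estimator (2) with $\beta_t=\beta_t^*/\kappa$ has redundancy at least $R_{\tilde S}(x)+\varepsilon n$ on some $x\in\mathcal X^n$.*

**Proof.** The difference in code length between two estimators of the form (2) depends only on which steps are new. Let step $t$ be new with probability $n/(n+t)$, independently, as under $S^\beta$ with $\beta=n$.

For $t=zn$ with $z\in[\frac12,1]$, the variable $m_t$ has mean $n\ln(1+z)+O(1)$ and variance at most $n$. Hence, in probability and uniformly in $z$,

$$\frac{\beta_t^*}n\to\varphi(z):=\frac{\ln(1+z)}{\ln\big(z/\ln(1+z)\big)}.$$

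The function $\varphi$ is continuous, and $\varphi(\frac12)>1.93>1.90>\varphi(1)$. So $\varphi/\kappa$ stays away from 1 on some interval. At each of the corresponding $\Omega(n)$ steps, the expected Kullback–Leibler divergence between the two new/old predictions is $\Omega(1)$. At all other steps it is non-negative.

Some sequence therefore costs $\Omega(n)$ more under $\beta^*_t/\kappa$ than under $\beta=n$. By Theorem 2, $\tilde S$ costs at most $O(\ln n)$ more than $\beta=n$ on every sequence. ∎

**Sub-alphabet weighting.** Let $D$ be finite, and let $\mathrm{KT}_{\mathcal A'}$ be the add-$\frac12$ estimator on the sub-alphabet $\mathcal A'$. For a sub-probability $\pi$ on $\{1,\dots,D\}$, define

$$P_\pi(x):=\sum_{\mathcal A\subseteq\mathcal A'\subseteq\mathcal X}\pi(|\mathcal A'|)\binom D{|\mathcal A'|}^{-1}\mathrm{KT}_{\mathcal A'}(x).$$

The choice $\pi\equiv1/D$ is the estimator of [TSW93]. It can beat every $S^\beta$ when the counts are balanced. Its known implementations take time $O(D)$ per symbol [Hut13]. The constant-time substitute of [VH12] pays about $m\ln D$ rather than $\ln\binom Dm$ for the used alphabet. The following rule avoids both drawbacks.

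> **The estimator $T$** assigns probability $\tilde P_t\,w_i^t$ to a new symbol $i$, and
> $$(1-\tilde P_t)\,\frac{n_i^t+1/2}{t+m_t/2}$$
> to an old one. Here $\tilde P_0:=1$, and $\tilde P_t:=1-\rho(t)/(2t)$ if $m_t=t\ge1$. Otherwise
> $$\tilde P_t:=\hat y^3-\frac{\hat y\,(1-\hat y^3)}{8t+m_t},\qquad\hat y:=\frac{m_t+\sqrt{m_t^2+8tm_t}}{4t}.$$

**Theorem 6 (Sub-alphabet weighting in constant time).** *Let $\rho$ be admissible and the weights uniform. For every sub-probability $\pi$ with $\pi(K)\le1/K$ for all $K$, and every sequence,*

$$\mathrm{CL}_T(x)\le\mathrm{CL}_{P_\pi}(x)+\ln\frac1{\rho(m)}+O(1).$$

*The constant does not depend on $\pi$ or $D$.*

The proof is in Appendix D. The theorem covers $\pi\equiv1/D$. Putting mass $1/m$ on $K=m$ instead compares $T$ with the KT estimator that knows $\mathcal A$:

$$\mathrm{CL}_T\le\mathrm{CL}_{\mathrm{KT}_{\mathcal A}}+\ln\binom Dm+\ln m+\ln\frac1{\rho(m)}+O(1).$$

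**Combining the two.** The average $\frac12(\tilde S+T)$ is online and takes constant time per symbol. At a cost of $\ln2$, it satisfies (7), (8) and Theorem 6 simultaneously.

## 7 Conclusion

I identified $L$ as the optimal form of Hutter's data-dependent bound, and gave a constant-time online estimator that attains it up to logarithmic terms for all $m$ and $n$. Kraft's inequality forces the leading one of these terms, and an integral test characterizes the other. A second rule nearly matches sub-alphabet weighting without its dependence of running time on $D$.

Optimality here is among bounds that depend on the counts through $\sum_jf(n_j)$. Bounds of another shape, such as the one for $T$, are better on some sequences and worse on others. I have not evaluated the additive constants or run experiments. I do not know whether one constant-time estimator can compete, up to logarithmic terms, with all Pitman–Yor discount parameters at once.

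## A Elementary Estimates

For $z\ge1$, Stirling's bounds are

$$(z-\tfrac12)\ln z-z+\ln\sqrt{2\pi}\le\ln\Gamma(z)\le(z-\tfrac12)\ln z-z+1.\tag{9}$$

Fix a regular time $t$. In this appendix and the next, $I=ak/N$ is the value of $I$ at time $t$. Note that $I\ge\frac12\min\{a,k\}\ge\frac12$.

Put $q_s:=1-p_s$, $v_s:=p_sq_s$, $p:=p_t$ and $q:=q_t$. Sums over $s$ run from 1 to $N$, and primes denote derivatives in $\eta$. Then $p_s'=v_s$ and $|v_s'|\le v_s$, and

$$v=\sum_sv_s=\mu',\qquad\Delta=\frac1v\sum_sv_s(p_s-p)>0.$$

Let $\hat\eta=\ln\hat\beta$ be the unique root of $\mu=a$. It maximizes $\ell_{t,m_t}$.

**Lemma 7.** *For all $\eta$, we have $\frac12\le\Lambda_t'\le1$ and $|\Lambda_t''|\le2$. At $\eta=\hat\eta$:*

1. *$I/2\le v\le I$. In particular $v\ge\frac14\min\{a,k\}$.*
2. *$p\le a/N$ and $q\le2k/N$. Hence $p/I\le1/k$ and $q/I\le2/a$.*
3. *$\Delta\le\min\{q,\hat\beta/v\}$.*
4. *If $a\le k$, then $\hat\beta\le2a$. If also $a\le\sqrt t$, then $\hat\beta=O(a/\ln t)$.*
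5. *$\hat\beta\asymp1/\ln t$ if $a=1$, and $\hat\beta\asymp t^2$ if $k=1$.*

**Proof.** We have $\mu(N-\mu)/N=v+\sum_s(p_s-\mu/N)^2$. The dual Hardy inequality [HLP52, Thm. 331] states that $\sum_s(\sum_{i\ge s}g_i)^2\le4\sum_i(ig_i)^2$ for $g_i\ge0$. Apply it to $g_i=p_i-p_{i+1}$ for $i<N$, and $g_i=0$ otherwise. Since $ig_i\le v_i\le\frac14$,

$$\sum_s(p_s-\mu/N)^2\le\sum_s(p_s-p_N)^2\le4\sum_sv_s^2\le v.$$

This proves the bounds on $\Lambda_t'$ and item 1. Further,

$$\frac{\Lambda_t''}{\Lambda_t'}=\frac{v'}v-\frac v\mu+\frac v{N-\mu}\in[-2,2].$$

For item 2, sum the inequalities $p_s\ge p$ and $q_s\ge(s/t)q$ over $s$.

For item 3, use $p_s-p\le q$ and $\sum_sv_sp_s\le\sum_sp_s^2\le\hat\beta$.

For item 4, take $\beta=2a\le N$. The first $2a$ of the $p_s$ are at least $\frac12$, so $\mu\ge a$ there and $\hat\beta\le2a$. If $a\le\sqrt t$, then

$$a\ge\hat\beta\ln\frac{\hat\beta+t}{\hat\beta+1}\ge\hat\beta\ln\frac t{2\sqrt t+1}.$$

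This gives the claim for $t\ge100$, and $\hat\beta\le2a$ gives it for smaller $t$.

For item 5, if $a=1$, then $\hat\beta\le2$, so $\hat\beta H_N/3\le1\le\hat\beta H_N$. If $k=1$, then $\sum_ss/(\hat\beta+s)=1$, so $N(N-1)/2\le\hat\beta\le N(N+1)/2$. ∎

## B Proof of Theorem 2

**The flat mixture.** For regular $t$, put

$$V(t,m_t):=\int_{-\infty}^\infty\ell_{t,m_t}(e^\eta)\,d\eta,\qquad B(x_{1:t}):=e^{-\mathrm{CL}_w}\,V(t,m_t)\prod_j\Gamma(n_j^t).$$

Write $\eta=\hat\eta+h$. Until the paragraph on tracking, $p_s,q_s,v_s,v,\Delta$ without an argument are evaluated at $\hat\eta$. The posterior density of $h$ is $e^{-G(h)}/Z$, where

$$G(0)=0,\qquad G'(h)=\mu(\hat\eta+h)-a,\qquad ve^{-|h|}\le G''(h)\le ve^{|h|}.$$

Integrating twice gives

$$G(h)\ge\tfrac v3\min\{h^2,|h|\}\ \text{ for all }h,\qquad G(h)\le vh^2\ \text{ for }|h|\le1.\tag{10}$$

Since $v\ge\frac14$, it follows that $Z\asymp v^{-1/2}$, and that the posterior probability of $|h|\le1$ is bounded below. Let $\mathbb E$ denote posterior expectation. Integration by parts gives

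$$\mathbb E\,G'(h)=0,\qquad\mathbb E[hG'(h)]=1.\tag{11}$$

**Code length of the mixture.** The number $c(t,m_t)\ell_{t,m_t}(\hat\beta)$ is the probability that a sum of independent Bernoulli$(p_s)$ variables equals its mean $a$. This probability is $\asymp v^{-1/2}$, for the following reasons.

The characteristic function of the sum has modulus at most $e^{-v(1-\cos\vartheta)}$, so Fourier inversion gives the upper bound. For the lower bound, an integer mean of a sum of independent Bernoulli variables is a mode [Dar64]. By Chebyshev's inequality, at most $4\sqrt v+1$ values carry probability at least $\frac34$.

Since $V=\ell_{t,m_t}(\hat\beta)Z$ and $v\asymp I$, we obtain

$$c(t,m_t)\,\ell_{t,m_t}(\hat\beta)\asymp I^{-1/2},\qquad c(t,m_t)\,V(t,m_t)\asymp I^{-1}.\tag{12}$$

At $t=n$, this says

$$\min_\beta R^\beta=L+\tfrac12\ln I+O(1),\qquad R_B=L+\ln I+O(1).\tag{13}$$

It remains to show that $\tilde S(x)\asymp\rho(u(x))B(x)$.

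**One step of the mixture.** The ratio $B(x_{1:t+1})/B(x_{1:t})$ has the form (2). Its parameter $\beta_t^B$ is determined by $\beta_t^B/(t+\beta_t^B)=\mathbb E\,p_t(\hat\eta+h)$. Let $\beta_t^\circ:=\hat\beta(1+\Delta/v)$ be the parameter that $\tilde S$ would use with the exact root.

**Lemma 8.** *$\beta_t^B\asymp\beta_t^\circ\asymp\hat\beta$ and $\ln(\beta_t^B/\beta_t^\circ)=O(\Delta v^{-3/2})$.*

**Proof.** For $1\le s\le t$, define

$$X_s:=\frac{p_s(\hat\eta+h)-p_s}{v_s}=\frac{e^h-1}{1+p_s(e^h-1)},\qquad X:=X_t.$$

All $X_s$ have the sign of $h$. The second expression gives the identity

$$X-X_s=(p_s-p)XX_s.$$

Also $G'(h)=\sum_sv_sX_s$, which has mean zero by (11). Therefore

$$r:=\mathbb EX=\frac1v\sum_sv_s(p_s-p)\,\mathbb E[XX_s]\ge0.\tag{14}$$

I claim that, uniformly in $s$,

$$\mathbb E[XX_s]=\frac1v+O(v^{-3/2}).\tag{15}$$

*Case $v\ge12$.* We have $X_s(0)=0$ and $dX_s/dh\in[e^{-|h|},e^{|h|}]$. Hence $|X_s|\le|h|e^{|h|}$ and $|X_s-h|\le\frac12h^2e^{|h|}$. The same bounds hold for the convex combination $G'(h)/v$ of the $X_s$. Thus

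$$|XX_s-hG'(h)/v|\le2|h|^3e^{2|h|}.$$

By (10) and $Z\asymp v^{-1/2}$, the right side has expectation $O(v^{-3/2})$. Now (11) gives (15).

*Case $v<12$.* Here $Z\asymp1$, and it suffices to show $\mathbb E[XX_s]=O(1)$. We have $|X_s|\le e^{|h|}$. Moreover $|X_s|\le1/p_s$ for $h>0$, and $|X_s|\le1/q_s$ for $h<0$. The last two bounds handle the finitely many pairs $(a,k)$ with $N<12$. So let $N\ge12$.

Consider $h>0$. If $k\le3$, then $p_s\ge p\ge\frac12$ by Lemma 7(2), so $XX_s\le4$. If $k\ge4$, then $\Lambda_t(\hat\eta+h)\ge h/2$ gives

$$G'(h)\ge\frac{e^{h/2}-1}{e^{h/2}/k+1/a}\ge3\qquad\text{for }h\ge6.$$

Hence $\int_0^\infty e^{2h-G(h)}dh=O(1)$.

Consider $h<0$. If $a\le3$, then $\hat\beta\le6$ by Lemma 7(4), so $q_s\ge\frac17$ and $XX_s\le49$. If $a\ge4$, the previous argument with $a$ and $k$ exchanged gives $G'(h)\le-3$ for $h\le-6$. This completes the proof of (15).

The coefficients in (14) are positive and sum to $\Delta$. So

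$$r=\Delta/v+O(\Delta v^{-3/2}).$$

Since $\mathbb E\,p_t(\hat\eta+h)=p+pqr$, we have

$$\frac{\beta_t^B}{\hat\beta}=\frac{1+qr}{1-pr}=1+\frac r{1-pr}.$$

The denominator is bounded below, because $1-pr=\mathbb E\,q_t(\hat\eta+h)/q\ge\mathbb E\,e^{-|h|}$. Hence $\beta_t^B/\hat\beta=1+r+O(r^2)$. Finally, $\Delta\le1$ and $v\ge\frac14$ give $r=O(1)$ and $r^2=O(\Delta v^{-3/2})$. ∎

**Summing the errors.** The derivative of the logarithm of (2) with respect to $\ln\beta_t$ is $t/(t+\beta_t)$ on a new step and $-\beta_t/(t+\beta_t)$ on an old step. By Lemma 8, replacing $\beta_t^B$ by $\beta_t^\circ$ therefore changes the code length by $O(q\Delta v^{-3/2})$ on a new step and by $O(p\Delta v^{-3/2})$ on an old step. I bound these using Lemma 7.

- *New steps.* The error is $O(q^2I^{-3/2})=O((q/I)^{3/2})=O(a^{-3/2})$. Each new step increases $a$ by 1, so the sum is $O(1)$.
- *Old steps with $k\le a$.* The error is $O(k^{-3/2})$. Each old step increases $k$ by 1, so the sum is $O(1)$.
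- *Old steps with $a<k$.* From $p\le\hat\beta/t$ and $\Delta\le\hat\beta/v$, the error is $O(\hat\beta^2t^{-1}a^{-5/2})$. This is $O(1/(t\ln^2t))$ if $a\le\sqrt t$, and $O(t^{-5/4})$ otherwise. Both are summable over $t$.

So the total change is $O(1)$ on every sequence.

**Tracking the root.** Write $\hat\eta_t$ for the root at time $t$. Let $\xi=1$ if the step from $t$ to $t+1$ is new, and $\xi=0$ otherwise. Then

$$|\Lambda_{t+1}(\hat\eta_t)|=\Big|\ln\frac{a+p}{a+\xi}-\ln\frac{k+q}{k+1-\xi}\Big|\le|\xi-p|\Big(\frac1a+\frac1k\Big)=\frac{|\xi-p|}I.$$

By Lemma 7, the drift $d_t:=|\hat\eta_{t+1}-\hat\eta_t|$ is at most $4/a$ on new steps and at most $2/k$ on old steps. Hence $\sum_td_t^2=O(1)$.

Let $z_t$ and $e_t$ be the distances of the stored $\eta$ from $\hat\eta_t$ before and after the two updates. Since $\Lambda_t'\in[\frac12,1]$, the first update at least halves the distance, and the second does not increase it. Since $|\Lambda_t''|\le2$, the second update maps a distance $z$ to at most $2z^2$. Thus

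$$e_t\le\min\{z_t/2,\ z_t^2/2\},\qquad z_{t+1}\le z_t/2+d_t.$$

The first $z_t$ is $O(1)$ by Lemma 7(5). Minkowski's inequality then gives $\sum_tz_t^2=O(1)$, and so $\sum_te_t=O(1)$.

Within bounded distance of $\hat\eta_t$, the function $v$ is bounded below, $|v'|\le v$, and $|\Delta'|\le3$. So $\eta+\ln(1+\Delta/v)$ is Lipschitz there, and $\ln(\beta_t/\beta_t^\circ)=O(e_t)$. The logarithm of (2) is 1-Lipschitz in $\ln\beta_t$. Together with the previous paragraph, this proves

$$\frac{\tilde S(x_{1:n})}{\tilde S(x_{1:\tau+1})}\asymp\frac{B(x_{1:n})}{B(x_{1:\tau+1})}.\tag{16}$$

**The initial run.** I omit the common factor $e^{-\mathrm{CL}_w}$. By admissibility,

$$\sum_t\frac{\rho(1+\ln t)}{t(1+\ln t)}<\infty\qquad\text{and}\qquad\sum_t\frac{\rho(t)}t<\infty.$$

So under $\tilde S$, the probability that the first $t$ symbols are all equal is bounded below uniformly in $t$. The same holds for the probability that they are all different. This proves the theorem for $m=1$ and $m=n$, where $U=e^{-\mathrm{CL}_w}$.

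Now let $1<m<n$. At time $\tau+1$ we have $I\asymp1$, so $B\asymp U$ by (12). For a constant run,

$$\tilde S(x_{1:\tau+1})\asymp\frac{\rho(1+\ln\tau)}{\tau(1+\ln\tau)},\qquad B(x_{1:\tau+1})\asymp\frac{\Gamma(\tau)}{c(\tau+1,2)}=\frac1{\tau H_\tau}.$$

For a run without repetition,

$$\tilde S(x_{1:\tau+1})\asymp\frac1{\tau+\beta_\tau}\asymp\frac{\rho(\tau)}{\tau^2},\qquad B(x_{1:\tau+1})\asymp\frac1{c(\tau+1,\tau)}=\binom{\tau+1}2^{-1}.$$

**Putting everything together.** In both cases $\tilde S(x_{1:\tau+1})\asymp\rho(u(x))B(x_{1:\tau+1})$. By (16), the same holds at time $n$. Now (13) gives the two equalities of the theorem. Inequality (7) follows from $u(x)\le m+\ln n$. ∎

## C Proof of Corollary 3

By Theorems 1(b) and 2, every sequence and every $\beta$ satisfy

$$R_{\tilde S}\le R^\beta+\tfrac12\ln m+\ln\frac1{\rho(m+\ln n)}+O(1).\tag{17}$$

From (3),

$$R^\beta=\mathrm{CL}_w+\sum_jf(n_j)-(m-1)\ln\beta+\ln\frac{e^n\,\Gamma(n+\beta)}{n^n\,\Gamma(1+\beta)}.$$

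Put $y:=n/\beta$. By (9) and $\Gamma(1+\beta)\ge(\beta/e)^\beta$, the last term is at most

$$\beta\big[(1+y)\ln(1+\tfrac1y)+\ln y\big]-\tfrac12\ln n+1\le\beta\big[1+\tfrac1{2y}+\ln y\big]-\tfrac12\ln n+1.$$

Choose $\beta=m/\lambda$ with $\lambda:=\ln\frac{en}m\ge1$. Then $y=\lambda e^{\lambda-1}\ge\lambda^2$, and

$$\beta\big[1+\tfrac1{2y}+\ln y\big]\le m\Big[1+\frac{\ln\lambda+1/(2\lambda^2)}\lambda\Big]\le\tfrac32m.$$

The last step holds because $\frac\lambda2-\ln\lambda-\frac1{2\lambda^2}$ vanishes at $\lambda=1$ and has positive derivative $\frac12-\frac1\lambda+\frac1{\lambda^3}$. With (5) and $\frac32-\ln\sqrt{2\pi}<0.59$, we get

$$R^\beta\le\mathrm{CL}_w-(m-1)\ln m+\sum_j\tfrac12\ln n_j-\tfrac12\ln n+(m-1)\ln\lambda+0.59m+1.$$

For the standard $\rho$, the inequality $m+\ln n\le m(1+\ln n)$ gives

$$\ln\frac1{\rho(m+\ln n)}\le2\ln\ln(em)+2\ln\ln\ln(16n)+O(1).$$

Finally, $\frac12\ln m+2\ln\ln(em)\le0.01m+O(1)$. Inserting these bounds into (17) gives (8). ∎

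## D Proof of Theorem 6

**A dominating mixture.** Write $(z)_n:=\Gamma(z+n)/\Gamma(z)$. For $m<n$, define

$$W(n,m):=\sum_{K\ge m}\frac1K\,\frac{K!}{(K-m)!}\,\frac{2^{-m}}{(K/2)_n},\qquad B_T(x):=e^{-\mathrm{CL}_w}\,W(n,m)\prod_j(\tfrac32)_{n_j-1}.$$

There are $\binom{D-m}{K-m}$ sub-alphabets of size $K$ that contain $\mathcal A$. Each has $\mathrm{KT}_{\mathcal A'}(x)=2^{-m}\prod_j(\frac32)_{n_j-1}/(K/2)_n$. Since $e^{-\mathrm{CL}_w}=(D-m)!/D!$ and $\pi(K)\le1/K$, we get $P_\pi\le B_T$.

Insert $1/(K/2)_n=\frac2{\Gamma(n)}\int_0^1y^{K-1}(1-y^2)^{n-1}dy$ and sum the binomial series:

$$W(n,m)=\frac{2^{1-m}\Gamma(m)}{\Gamma(n)}\int_0^1y^{m-1}(1-y)^{n-m-1}(1+y)^{n-1}dy<\infty.\tag{18}$$

Now fix a time $t$ with $m_t<t$. Abbreviate $m=m_t$, $k=t-m$ and $J:=mk/t\ge\frac12$. Let $\mathbb E$ refer to the density on $(0,1)$ proportional to $y^{m-1}(1-y)^{k-1}(1+y)^{t-1}$.

Term by term, $W(t,m)=(t+\frac m2)W(t+1,m)+W(t+1,m+1)$. So $B_T$ predicts in the same form as $T$, with escape probability

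$$P=\frac{W(t+1,m+1)}{W(t,m)}=\frac m{2t}\,\mathbb E[y+y^2].$$

**Moments.** Put $b(y):=y(1-y^2)$ and $g(y):=2ty^2-my-m$. For every polynomial $F$, integration by parts gives

$$\mathbb E[gF]=\mathbb E[bF'].\tag{19}$$

The roots of $g$ are $\hat y\in(0,1)$ and $-y_-$, where $y_-=\hat y/(1+\hat y)$. With $\delta:=y-\hat y$, we have

$$g=\delta\,(d+2t\delta),\qquad d:=2t(\hat y+y_-)=4t\hat y-m=\sqrt{m^2+8tm}.$$

The equations $g(\hat y)=0$ and $g(1)=2k$ give

$$\hat y^2=\frac{m(1+\hat y)}{2t}\asymp\frac mt,\qquad1-\hat y=\frac k{t(1+y_-)}\asymp\frac kt.$$

Hence $\hat b:=b(\hat y)$ satisfies $\hat bd\asymp J$.

Let $\theta^2:=\hat b/d$ and $M_r:=\mathbb E\,\delta^r$. Then $1/d=\theta/\sqrt{\hat bd}=O(\theta)$. On $[0,1]$, we have $d+2t\delta\ge2ty_-\ge d/3$ and $|b(y)-\hat b|\le2|\delta|$. So (19) with $F=\delta$ and with $F=\delta^3$ gives

$$M_2\le3\theta^2+\frac{6M_2^{1/2}}d,\qquad M_4\le9\theta^2M_2+\frac{18M_4^{3/4}}d.$$

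Therefore $M_2=O(\theta^2)$ and $M_4=O(\theta^4)$.

Using $F=\delta$ once more, $dM_2+2tM_3=\hat b+O(\theta)$. Here $|M_3|\le M_4^{3/4}=O(\theta^3)$, and $t\theta^2\le1$ because $\hat b\le\hat y$ and $d\ge2t\hat y$. So $dM_2=\hat b+O(\theta)$, that is,

$$M_2=\theta^2\big(1+O(J^{-1/2})\big).$$

**The escape probability.** Taking $F=1$ in (19) gives $M_1=-2tM_2/d$. Since $\frac m{2t}(\hat y+\hat y^2)=\hat y^3$,

$$P=\hat y^3+\frac m{2t}\big[(1+2\hat y)M_1+M_2\big]=\hat y^3-\frac{m(2t+m)}{2td}M_2.$$

Use $d^2=m(8t+m)$ and $(1+\frac m{2t})(1-\hat y^2)=1-\hat y^3$. This gives

$$P=\hat y^3-\epsilon\,\big(1+O(J^{-1/2})\big),\qquad\epsilon:=\frac{\hat y(1-\hat y^3)}{8t+m}.$$

Since $\tilde P_t=\hat y^3-\epsilon$, we have $|P-\tilde P_t|=O(\epsilon/\sqrt J)$. Also $\hat y^2\ge m/(2t)$ implies $\epsilon/\hat y^3\le(1-\hat y^3)/(4m)\le\frac14$. So $\frac34\hat y^3\le\tilde P_t\le\hat y^3$, and in particular $T$ is well defined.

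**Summing the errors.** On a new step, $T$ loses to $B_T$ at most

$$\frac{|P-\tilde P_t|}{\tilde P_t}=O\Big(\frac k{mt\sqrt J}\Big)=O(m^{-3/2}).$$

On an old step, it loses at most

$$\frac{|P-\tilde P_t|}{1-\tilde P_t}=O\Big(\frac{\hat y}{t\sqrt J}\Big)=O(k^{-3/2}).$$

New steps increase $m$ and old steps increase $k$. So the total loss after the first repetition is $O(1)$.

**The initial run.** Let $m$ again denote the final number of different symbols. Since $\sum_t\rho(t)/t<\infty$, the product $\prod_t(1-\rho(t)/(2t))$ is positive.

Suppose the first repetition occurs at position $\tau+1$, so that $\tau\le m$. Omitting the factor $e^{-\mathrm{CL}_w}$ and using (18),

$$T(x_{1:\tau+1})\asymp\frac{\rho(\tau)}{\tau^2},\qquad B_T(x_{1:\tau+1})=\tfrac32W(\tau+1,\tau)\le\frac3{\tau^2}.$$

Since $\rho(\tau)\ge\rho(m)$, it follows that $T(x)$ is at least a constant times $\rho(m)B_T(x)\ge\rho(m)P_\pi(x)$.

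If there is no repetition, then $T(x)\asymp e^{-\mathrm{CL}_w}=(D-n)!/D!$. This number bounds $P_\pi(x)$ from above, because $P_\pi$ gives equal mass to all $D!/(D-n)!$ sequences without a repetition. ∎
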